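\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amsthm,amsfonts}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sgn}{\operatorname{sgn}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\title[Sharp estimates for Apostol-Bernoulli polynomials]%
{Sharp global estimates for Apostol-Bernoulli and Apostol-Euler polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Apostol-Bernoulli polynomials, Apostol-Euler polynomials, Lerch transcendent, Fourier series, error bounds}
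\subjclass[2020]{Primary 11B68; Secondary 11M35, 41A60, 41A80}

\begin{document}

\begin{abstract}
Navas, Ruiz and Varona proved that the Fourier series of the Apostol-Bernoulli polynomials $\B_n(z;\lambda)$ is an asymptotic expansion on compact subsets of~$\C$. We extend their estimate to the whole plane with an explicit constant, valid for every $\lambda$ and every truncation, and find the optimal coefficients in this constant as $n\to\infty$. We also show that, once an explicit finite sum of powers is added, the error is bounded everywhere by the first two omitted terms, times a factor which is again sharp.

The latter estimate is extended to the Lerch transcendent, uniformly for $\Re s\le-1$, and both are transferred to the Apostol-Euler polynomials.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

For a complex parameter $\lambda\ne0$, the Apostol-Bernoulli polynomials \cite{Ap} are generated by
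\begin{equation}\label{eq:GF}
 \frac{te^{zt}}{\lambda e^t-1}=\sum_{n=0}^\infty \B_n(z;\lambda)\frac{t^n}{n!},
\end{equation}
the Bernoulli polynomials being $B_n(z)=\B_n(z;1)$. Put $a_k=2\pi ik-\log\lambda$, where $-\pi<\arg\lambda\le\pi$, so that $S=\{a_k:k\in\Z\}\setminus\{0\}$ is the set of poles of \eqref{eq:GF}. For $n\ge2$ there is a Fourier expansion (see \cite{Luo,NRV})
\begin{equation}\label{eq:FS}
 \frac{\B_n(x;\lambda)}{n!}=-\sum_{a\in S}\frac{e^{ax}}{a^n},\qquad 0\le x\le1.
\end{equation}
The series diverges at every nonreal point. Our subject is the error
$$
 R_n(z;F)=\frac{\B_n(z;\lambda)}{n!}+\sum_{a\in F}\frac{e^{az}}{a^n},\qquad z\in\C,
$$
made by keeping only a finite set $F$ of poles.

Dilcher \cite{Dil} proved that the Bernoulli polynomials, suitably normalized, converge to sines and cosines on compact sets. Navas, Ruiz and Varona \cite[Theorem~3]{NRV} generalized this as follows. If $F$ consists of the poles of modulus less than $\mu$, the modulus of the first omitted pole, then
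\begin{equation}\label{eq:NRV}
 R_n(z;F)=O\bigl(e^{\mu|z|}\mu^{-n}\bigr)
\end{equation}
for $z$ in a compact set $K$, with a constant depending on $\lambda$, $F$ and~$K$. They treat the analogous question for the Lerch transcendent in~\cite{NRV2}.

Other authors have studied arguments $z=nw$ proportional to the degree. L\'opez and Temme \cite{LT} obtained expansions of the Bernoulli and Euler polynomials for $w$ outside two discs tangent at~$0$; see \cite{CCC} for a version of Apostol type. For a fixed Appell family, Boyer and Goh \cite{BG} and Barbero, Salas and Villase\~nor \cite{BSV} write the polynomial as a saddle point contribution plus a sum of residues. In these asymptotic results the generating function is fixed and $w$ stays away from~$0$.

Our aim is to estimate $R_n(z;F)$ sharply while $z$, $\lambda$, $F$ and $n$ all vary freely. The estimates involve the numbers
$$
 \gamma_2=\frac12,\qquad \gamma_n=\frac1{\sqrt{2\pi(n-2)}}\quad(n>2).
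$$
We prove in Theorem~\ref{thm:global} that \eqref{eq:NRV} holds on the whole plane with the constant $3+2\gamma_n\mu$, and also in the form
\begin{equation}\label{eq:intro}
 |R_n(z;F)|\le(1+\varepsilon_n)(2+\gamma_n\mu)\frac{e^{\mu|z|}}{\mu^n},\qquad z\in\C,
\end{equation}
where $\varepsilon_n\to0$ depends on $n$ alone. Neither the term $2$ nor the coefficient of $\gamma_n\mu$ can be lowered.

The weight $e^{\mu|z|}$ does not see the direction of~$z$, and Theorem~\ref{thm:main} is a finer statement. It says that $R_n(z;F)$ differs from an explicit finite sum of powers $(z-j)^{n-1}$ by at most
$$
 \sum_{a=a_+,a_-}\Bigl(1+\frac{\gamma_n|a|}2\Bigr)\Bigl|\frac{e^{az}}{a^n}\Bigr|,
$$
where $a_+$ and $a_-$ are the first omitted poles above and below~$F$. This is true for every $z$ and every $n\ge2$, and the constants $1$ and $\frac12$ are optimal. We deduce that \eqref{eq:FS} is an asymptotic expansion on the discs $|z|\le r_n$ exactly when $r_n=o(n)$, and we find the error at optimal truncation.

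We start from an exact formula for the remainder, which is a form of Lerch's transformation formula. The main step is an inequality for the integrals in it, obtained by regarding the direction of the path of integration as a complex variable and applying the maximum principle. The last two sections deal with the Lerch transcendent, with no restriction on $\Im s$, and with the Apostol-Euler polynomials.

\section{The remainder of the Fourier series}\label{sec:remainder}

Throughout, $n\ge2$ and
$$
 T_z(t)=\frac{e^{tz}}{t^n},\qquad p_n(u)=\frac{u^{n-1}e^{-u}}{\Gamma(n)}.
$$
We shall often use the elementary facts
\begin{gather}
 \int_0^\infty p_n(u)e^{-tu}\,du=(1+t)^{-n}\qquad(\Re t>-1),\label{eq:laplace}\\
 |1-e^{2\pi iw}|^{-1}\le C\bigl(1+\dist(w,\Z)^{-1}\bigr),\label{eq:kernel}
\end{gather}
where $C$ is absolute. The tails of \eqref{eq:FS} are continued analytically by the usual integral for the Lerch transcendent \cite[Section~1.11]{Bate}, taken along a rotated path.

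\begin{lemma}\label{lem:tail}
Let $\Im c>0$ and $\Re(a/c)\ge1$. The function
$$
 z\mapsto T_z(c)\int_0^\infty p_n(u)\frac{e^{(a-c)w}}{1-e^{2\pi iw}}\,du,\qquad w=z-\frac uc,
$$
is holomorphic off the rays $j+c^{-1}[0,\infty)$, $j\in\Z$. At $z=x\in(0,1)$ it equals $\sum_{k\ge0}T_x(a+2\pi ik)$.
\end{lemma}

\begin{proof}
We have $|e^{(a-c)w}|\le|e^{(a-c)z}|$. Off the rays, $\dist(w,\Z)$ is bounded below for $u\ge0$, locally uniformly in~$z$, and so \eqref{eq:kernel} gives holomorphy. If $z=x$, then $|e^{2\pi iw}|<1$ for $u>0$, and the partial sums of $\sum_{k\ge0}e^{2\pi ikw}$ are bounded by $2|1-e^{2\pi iw}|^{-1}$. We may therefore integrate term by term, using~\eqref{eq:laplace}.
\end{proof}

We call $F$ a \emph{block} if $F=\{a_k\in S:-l<k<m\}$ for some integers $l,m\ge1$. We then write $a_+=a_m$ and $a_-=a_{-l}$, and note that $\pm\Im a_\pm\ge\pi$. The rays $a_+^{-1}[0,\infty)$ and $a_-^{-1}[0,\infty)$ form a broken line $V$ which meets each horizontal line once. The unique real number $\xi(z)$ with $z-\xi(z)\in V$ is
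\begin{equation}\label{eq:xi}
 \xi(z)=\Re z+\frac{|\Im z|\log|\lambda|}{|\Im a_\pm|},
\end{equation}
where $a_+$ is used if $\Im z\le0$ and $a_-$ otherwise. Define
\begin{equation}\label{eq:Q}
 Q_n(z)=\sum_{0<j\le\xi(z)}U_j-\sum_{\xi(z)<j\le0}U_j,\qquad
 U_j=\frac{\lambda^{-j}(z-j)^{n-1}}{\Gamma(n)}.
\end{equation}
At most one of these sums over integers $j$ is nonempty, and $Q_n(z)=0$ when $0\le\xi(z)<1$. Finally, the \emph{converging factors} are
$$
 M_\pm(z)=\int_0^\infty\frac{p_n(u)\,du}{1-e^{\pm2\pi i(z-u/a_\pm)}}.
$$

\begin{prop}\label{prop:exact}
If $F$ is a block and $\xi(z)\notin\Z$, then
\begin{equation}\label{eq:exact}
 R_n(z;F)=Q_n(z)-T_z(a_+)M_+(z)-T_z(a_-)M_-(z).
\end{equation}
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:tail} with $a=c=a_+$, and its analogue with $-i$ in place of $i$ and $a=c=a_-$. Together with \eqref{eq:FS}, this gives \eqref{eq:exact} on $(0,1)$. The excluded rays make up the set $\xi(z)\in\Z$, so \eqref{eq:exact} persists on the connected open set $0<\xi(z)<1$.

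By \eqref{eq:GF}, and since $\lambda e^a=1$ for $a\in S$, every finite $F\subseteq S$ satisfies
\begin{equation}\label{eq:diff}
 \lambda R_n(z+1;F)-R_n(z;F)=\frac{z^{n-1}}{\Gamma(n)}.
\end{equation}
Iterating, $R_n(z;F)=Q_n(z)+\lambda^{-J}R_n(z-J;F)$ for $J=\lfloor\xi(z)\rfloor$. As $M_\pm$ have period~$1$ and $\lambda^{-J}T_{z-J}(a_\pm)=T_z(a_\pm)$, the general case follows.
\end{proof}

The powers $U_j$ reflect the known monodromy of the Lerch function, for which see~\cite{LL}. What matters here is the position of the cuts, chosen so that $M_\pm$ are bounded on the entire plane.

\section{Bounds for the converging factors}\label{sec:factors}

In this section $n\ge2$ may be any real number.

\begin{lemma}\label{lem:sum}
For real $\eta$ and real $b\ne0$,
$$
 \sum_{k\in\Z}\bigl(1+(\eta+2\pi kb)^2\bigr)^{-n/2}\le\sqrt{1+\gamma_n^2/b^2}.
$$
\end{lemma}

\begin{proof}
Let $\Theta(Y)=\sum_{k\in\Z}e^{-\pi k^2/Y^2}$. For $0<Y\le1$, the inequality $e^{-t}\le1/(et)$ gives
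$$
 \Theta(Y)\le1+\frac{\pi}{3e}Y^2\le1+\frac25Y^2\le\sqrt{1+Y^2}.
$$
Since $\Theta(Y)=Y\Theta(1/Y)$, we have $\Theta(Y)\le\sqrt{1+Y^2}$ for all $Y>0$.

Now $(1+\tau^2)^{-n/2}=\int_0^\infty p_{n/2}(v)e^{-v\tau^2}\,dv$. A periodized Gaussian has positive Fourier coefficients, so our sum is largest at $\eta=0$. If $n>2$, Jensen's inequality bounds this largest value by
$$
 \int_0^\infty p_{n/2}(v)\sqrt{1+\frac1{4\pi b^2v}}\,dv\le\sqrt{1+\frac1{2\pi b^2(n-2)}}.
$$
If $n=2$, the value is $y\coth y$ with $y=1/(2|b|)$, and its square is $y^2+(y/\sinh y)^2\le y^2+1$.
\end{proof}

The next estimate does not depend on how closely the path approaches the poles of the integrand, nor on how many of them it approaches.

\begin{prop}\label{prop:key}
Let $\Im c>0$, and suppose that the ray $w=z-u/c$, $u\ge0$, contains no integer. Then
\begin{equation}\label{eq:key1}
 \left|\int_0^\infty\frac{p_n(u)\,du}{1-e^{2\pi iw}}-\frac12\right|\le\frac{1+\gamma_n|c|}2,
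\end{equation}
and, for $0\le\theta\le1$ and $\eta\in\R$,
\begin{equation}\label{eq:key2}
 \left|\int_0^\infty p_n(u)e^{i\eta u}\frac{e^{2\pi i\theta w}}{1-e^{2\pi iw}}\,du\right|\le1+\gamma_n|c|.
\end{equation}
\end{prop}

\begin{proof}
The point $b_0=-1/c$ lies in the upper half-plane. Write $z-u/c=x+b_0(u-u_0)$ with $x,u_0\in\R$, and set $p_n(u)=0$ for $u<0$. For $0<q<1$ let
$$
 K^\pm(w)=\frac{e^{2\pi i\theta w}}{1-q^{\pm1}e^{2\pi iw}}.
$$
Because $0\le\theta\le1$, the function $K^\pm$ is holomorphic and bounded on $\pm\Im w\ge0$. Now let $b$ vary, put $w=x+b(u-u_0)$, and define
$$
 f(b)=\int_{u_0}^\infty p_n(u)e^{i\eta u}K^+(w)\,du+\int_{-\infty}^{u_0}p_n(u)e^{i\eta u}K^-(w)\,du.
$$
This function is bounded and continuous on $\Im b\ge0$, and holomorphic on $\Im b>0$.

Let $b\ne0$ be real, and put $\Sigma=\sqrt{1+\gamma_n^2/b^2}$. Then $w$ is real and
$$
 K^+(w)=\sum_{k\ge0}q^ke^{2\pi i(k+\theta)w},\qquad
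 K^-(w)=-\sum_{k<0}q^{|k|}e^{2\pi i(k+\theta)w}.
$$
Thus $|K^+-K^-|$ is the Poisson kernel $\sum_kq^{|k|}e^{2\pi ikw}$, which is positive. We have
$$
 |f(b)|\le\frac12\left|\int p_n(u)e^{i\eta u}(K^++K^-)\,du\right|+\frac12\int p_n(u)|K^+-K^-|\,du.
$$
Integrate term by term. By \eqref{eq:laplace} and Lemma~\ref{lem:sum}, each of the two integrals has modulus at most $\Sigma$. Hence $|f(b)|\le\Sigma$.

If $\theta=\eta=0$, more is true. On the real line, $K^+-\frac12$ and $K^--\frac12$ have equal imaginary parts and opposite real parts, that of $K^+-\frac12$ being positive. Replacing $K^-$ by $K^+$ therefore cannot decrease $|f(b)-\frac12|$, and
$$
 |2f(b)-1|\le\left|\int p_n(u)(2K^+-1)\,du\right|\le1+2\sum_{k\ge1}(1+4\pi^2k^2b^2)^{-n/2}\le\Sigma.
$$

Let $g$ denote $f$ in the first case and $2f-1$ in the second. The function $bg(b)/(b+i\gamma_n)$ is bounded and holomorphic in the upper half-plane, continuous up to $\R$, and of modulus at most $1$ on~$\R$. By the maximum principle for bounded functions,
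$$
 |g(b_0)|\le|1+i\gamma_n/b_0|\le1+\gamma_n|c|.
$$
Finally let $q\to1$. The original ray is at positive distance from $\Z$, and $|1-q\zeta|\ge\frac12|1-\zeta|$ for $|\zeta|\le1$. Taking $\zeta=e^{\pm2\pi iw}$ shows that the kernels are uniformly bounded on the ray, so dominated convergence applies.
\end{proof}

\section{Approximations to $\B_n(z;\lambda)$ on the whole plane}\label{sec:main}

We can now compare the error with the first omitted terms.

\begin{theorem}\label{thm:main}
Let $\lambda\ne0$, let $F$ be a block, and let $Q_n$ be given by \eqref{eq:Q}. For all integers $n\ge2$ and all $z\in\C$,
\begin{equation}\label{eq:main}
 \left|\frac{\B_n(z;\lambda)}{n!}+\sum_{a\in F}\frac{e^{az}}{a^n}-Q_n(z)\right|
 \le\sum_{a=a_+,a_-}\Bigl(1+\frac{\gamma_n|a|}2\Bigr)\Bigl|\frac{e^{az}}{a^n}\Bigr|.
\end{equation}
Conversely, suppose that \eqref{eq:main} holds for all large $n$ and all blocks with the factor $\alpha+\beta\gamma_n|a|$, even just for $\lambda=1$ and $0<\Re z<1$. Then $\alpha\ge1$ and $\beta\ge\frac12$.
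\end{theorem}

\begin{proof}
By \eqref{eq:key1} and its complex conjugate, $|M_\pm(z)|\le1+\frac12\gamma_n|a_\pm|$. Thus \eqref{eq:main} follows from \eqref{eq:exact} if $\xi(z)\notin\Z$. Otherwise, apply it at $z+x$ and let $x\to0^+$.

For the converse take $\lambda=1$ and $a_\pm=\pm i\mu$, $\mu=2\pi m$. Then $Q_n=0$ on the open strip, and by continuity the assumed bound for $R_n$ holds on the closed strip. For even $n$ the terms of \eqref{eq:FS} at $x=0$ all have the same sign, so
\begin{equation}\label{eq:lower1}
 |R_n(0;F)|\ge2\mu^{-n}.
\end{equation}
Fixing $m$ and letting $n\to\infty$ gives $\alpha\ge1$. Next, \eqref{eq:diff} shows that
\begin{equation}\label{eq:lower2}
 |R_n(z+1;F)-R_n(z;F)|=\mu\,p_n(n-1)\frac{e^{n-1}}{\mu^n}\qquad\text{if }|z|=\frac{n-1}\mu.
\end{equation}
At $z=-i(n-1)/\mu$ and at $z+1$, the two omitted terms have moduli $e^{\pm(n-1)}\mu^{-n}$. Letting $m\to\infty$ we get $2\beta\gamma_n(1+e^{2-2n})\ge p_n(n-1)$. By Stirling's formula $p_n(n-1)\sim\gamma_n$, whence $\beta\ge\frac12$.
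\end{proof}

\begin{example}[Bernoulli polynomials]
When $|\lambda|=1$ we have $\xi(z)=\Re z$, and no correction is needed on the infinite strip $0\le\Re z\le1$. In particular, on this strip, for $n\ge2$ and $m\ge1$,
$$
 \left|\frac{(2\pi)^nB_n(z)}{2\cdot n!}+\sum_{k=1}^{m-1}\frac{\cos(2\pi kz-\pi n/2)}{k^n}\right|
 \le(1+\pi m\gamma_n)\frac{\cosh(2\pi m\Im z)}{m^n}.
$$
\end{example}

\section{The optimal constant for the Fourier sums}\label{sec:global}

We return to \eqref{eq:NRV}, where no powers are added. The first step is to sum over the poles in a half-plane. For $c=n/z$, the following is an explicit and uniform counterpart of the decompositions in \cite{BSV,BG}.

\begin{prop}\label{prop:half}
Let $z\notin\R$, and let $c\in\C$ be such that $cz>0$. Then
$$
 \Biggl|\frac{\B_n(z;\lambda)}{n!}+\sum_{a\in S,\ \Re(a/c)<1}\frac{e^{az}}{a^n}\Biggr|
 \le(1+\gamma_n|c|)\frac{e^{cz}}{|c|^n},
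$$
the series being absolutely convergent.
\end{prop}

\begin{proof}
Conjugating $z$, $c$ and $\lambda$ if necessary, assume $\Im c>0>\Im z$. Then $\Re(a_k/c)$ is an increasing linear function of~$k$. Let $a^*$ be the first $a_k$ with $\Re(a_k/c)\ge1$. The series runs over the poles below $a^*$. Hence, with $c$ fixed and a variable $\zeta$ in place of $z$, the expression to be estimated is a function $G(\zeta)$ continuous on $\Im\zeta\le0$ and holomorphic on $\Im\zeta<0$. By \eqref{eq:FS} and Lemma~\ref{lem:tail},
$$
 G(\zeta)=-T_\zeta(c)\int_0^\infty p_n(u)\frac{e^{(a^*-c)w}}{1-e^{2\pi iw}}\,du,\qquad w=\zeta-\frac uc,
$$
for $0<\zeta<1$. By the reflection principle, applied to the difference of the two sides, this remains true on the half-strip $\{x+v/c:0<x<1,\ v>0\}$.

Write $a^*-c=2\pi i\theta-i\eta c$ with $\theta,\eta\in\R$. Since $\Re(a^*/c)-1=\theta\Re(2\pi i/c)$, the choice of $a^*$ gives $0\le\theta<1$. Moreover
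$$
 e^{(a^*-c)w}=e^{-i\eta c\zeta}e^{i\eta u}e^{2\pi i\theta w}.
$$
Apply \eqref{eq:key2} at $\zeta=z+x$ and let $x\to0^+$, noting that $|e^{-i\eta cz}|=1$.
\end{proof}

\begin{theorem}\label{thm:global}
Let $\lambda\ne0$, let $\mu=|a_k|$ for some $k\ne0$, and let $F=\{a\in S:|a|<\mu\}$. For all integers $n\ge2$ and all $z\in\C$,
\begin{align}
 |R_n(z;F)|&\le(3+2\gamma_n\mu)\frac{e^{\mu|z|}}{\mu^n},\label{eq:explicit}\\
 |R_n(z;F)|&\le(1+\varepsilon_n)(2+\gamma_n\mu)\frac{e^{\mu|z|}}{\mu^n},\label{eq:sharp}
\end{align}
where $\varepsilon_n$ depends only on $n$ and tends to~$0$. Conversely, suppose that such an estimate holds for all large $n$ and all $\mu$ and $z$ with the factor $\alpha+\beta\gamma_n\mu$, even just for $\lambda=1$. Then $\alpha\ge2$ and $\beta\ge1$.
\end{theorem}

\begin{proof}
By continuity we may assume $z\notin\R$. Put
$$
 r=\mu|z|,\quad c=\frac rz,\quad A=\gamma_n\mu,\quad E=\frac{e^r}{\mu^n},\quad \psi(t)=\frac{|T_z(t)|}E.
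$$
Thus $|c|=\mu$, and
\begin{equation}\label{eq:psi}
 \log\psi(t)=r(x-1)-n\log\tau,\qquad x=\Re(t/c)\le\tau=|t/c|.
\end{equation}
For $\sigma>0$ let $D_\sigma$ be the symmetric difference of $F$ and $\{a\in S:\Re(a/c)<\sigma\}$. Proposition~\ref{prop:half}, with $\sigma c$ in place of $c$, gives
\begin{equation}\label{eq:basic}
 \frac{|R_n(z;F)|}E\le\sum_{a\in D_\sigma}\psi(a)+(1+\sigma A)e^{r(\sigma-1)}\sigma^{-n}.
\end{equation}
If $\sigma\ge1$, then $D_\sigma$ is disjoint from~$F$. The poles outside $F$ form two vertical progressions moving away from the real axis. The $k$th pole of each, counting from $0$, has $|a|^2\ge\mu^2+4\pi^2k^2$. By Lemma~\ref{lem:sum},
\begin{equation}\label{eq:poles}
 \sum_{a\in S\setminus F}|\mu/a|^{m}\le2+\gamma_m\mu\qquad\text{for real }m\ge2.
\end{equation}
On $D_1$ we have $\psi(a)\le|\mu/a|^n$, and \eqref{eq:explicit} follows.

To prove \eqref{eq:sharp}, take any sequence of data $(n,\lambda,\mu,z)$ with $n\to\infty$. It suffices to show that $|R_n|/E\le(1+o(1))(2+A)$ along a subsequence. Call a quantity \emph{negligible} if it is $o(1+A)$. We may assume that
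$$
 r/n\to\rho\in[0,\infty],\qquad \sqrt n\,|\Im c|/\mu\to\omega\in[0,\infty].
$$

\emph{Case 1: $\rho=0$.} If $\sigma>1$ and $1\le x<\sigma$, then $x-1\le x\log x\le\sigma\log\tau$. Hence
\begin{equation}\label{eq:outer}
 \psi(a)\le|\mu/a|^{n-\sigma r}\qquad(a\in D_\sigma,\ \sigma>1),
\end{equation}
this being obvious when $x<1$. Take $\sigma=2$. By \eqref{eq:poles}, the sum in \eqref{eq:basic} is at most $2+(1+o(1))A$, and the last term is negligible.

From now on $\rho>0$, and $\sigma$ is either $1$ or a fixed number strictly between $1$ and $1/\rho$. For the latter choice the last term of \eqref{eq:basic} is negligible. For either choice there is $\delta>0$ such that, for large $n$,
\begin{equation}\label{eq:decay}
 \log\psi(a)\le-\delta n\bigl(|x-1|+|\log\tau|\bigr)\qquad(a\in D_\sigma).
\end{equation}
Indeed, this is clear from \eqref{eq:psi} if $x\le1\le\tau$. If $1<x<\sigma$, it follows from \eqref{eq:outer} and $x-1\le\sigma\log\tau$. The remaining possibility is $\sigma\le x\le\tau<1$, and then $|\log\tau|\le(1-x)/\sigma$ and $\log\psi(a)\le-(r-n/\sigma)(1-x)$.

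As $|a/c-1|^2=\tau^2-1+2(1-x)$, we deduce that, for some $\delta'>0$,
\begin{equation}\label{eq:local}
 \psi(a)\le\exp\bigl(-\delta'n\min\{1,|a/c-1|^2\}\bigr)\qquad(a\in D_\sigma).
\end{equation}
Also, any subset of $D_\sigma\setminus F$ on which $\sup\psi\to0$ contributes negligibly to \eqref{eq:basic}. This follows from \eqref{eq:poles}, since $\psi(a)\le(\sup\psi)^{1/2}|\mu/a|^{\delta n/2}$ on such a set.

\emph{Case 2: $\rho>0$, $\omega=\infty$.} Take $\sigma=1$. By the preceding remarks we may discard the poles with $|a-c|\ge\frac12|\Im c|$. The others lie on one side of the real axis, at distance at least $\frac12|\Im c|$ from it. The $k$th of them thus has $|a|^2\ge\mu^2+2\pi k|\Im c|$, and they contribute at most
$$
 1+\int_0^\infty\Bigl(1+\frac{2\pi k|\Im c|}{\mu^2}\Bigr)^{-n/2}dk=1+\frac{\mu^2}{\pi(n-2)|\Im c|}=1+o(A).
$$
The last term of \eqref{eq:basic} is $1+A$, so this case is settled.

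Now let $\omega<\infty$. The poles lie on the line $t=L+iv$, $v\in\R$, where $L=-\log|\lambda|$. Let $I$ be the part of this line in the disc $|t/c-1|\le n^{-1/4}$. On $I$,
\begin{equation}\label{eq:concave}
 \frac{d^2}{dv^2}\log\psi(L+iv)=-n\Re\frac1{t^2}=-(1+o(1))\frac n{\mu^2}.
\end{equation}
Given $B>0$, count outwards from the maximum of $\psi$ on $I$, on either side, the poles at which $\psi\le B$. At the $k$th one, $\psi\le B\exp(-(2+o(1))\pi^2k^2n/\mu^2)$. Comparison with an integral gives
\begin{equation}\label{eq:gauss}
 \sum_{a\in S\cap I,\ \psi(a)\le B}\psi(a)\le B\bigl(2+(1+o(1))A\bigr).
\end{equation}

\emph{Case 3: $\rho\ne0,1$, $\omega<\infty$.} Take $\sigma$ strictly between $1$ and $1/\rho$. The poles of $D_\sigma\setminus I$ contribute negligibly; for those in $F$, use \eqref{eq:local} and $\#F\le1+\mu$. Since $\psi\le1$ on $D_\sigma$, we conclude by \eqref{eq:gauss} with $B=1$.

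\emph{Case 4: $\rho=1$, $\omega<\infty$.} If $\sup_{D_1}\psi\to0$ along a subsequence, then \eqref{eq:basic} with $\sigma=1$ suffices. Otherwise, \eqref{eq:decay} and \eqref{eq:local} show that some pole has $\Re(a/c)=1+O(1/n)$ and $\Im(a/c)=O(n^{-1/2})$. Then $L=\Re a=\Re c+O(\mu/n)$, so
$$
 |L|=\mu\bigl(1+O(1/n)\bigr),\qquad L\Re z>0.
$$
In particular the poles in $F$ have imaginary part $O(\mu/\sqrt n)$. Also $\sqrt n=O(\mu)$, because $\mu^2-L^2\ge\pi^2$. Hence the block $F'=\{a_k:|k|<\mu n^{-1/3}\}$ contains $F$, and it lies in $I$ together with its neighbors $a'_\pm$.

The derivative of $\log\psi(L+iv)$ at $v=0$ is $-\Im z=O(\sqrt n/\mu)$. By \eqref{eq:concave}, the maximum of $\psi$ on $I$ is attained at some $v=O(\mu/\sqrt n)$, where $\tau=1+O(1/n)$. As $r\sim n$, \eqref{eq:psi} shows that this maximum is at most $1+o(1)$, and then \eqref{eq:concave} gives $\psi(a'_\pm)\to0$. Let $Q$ be the sum \eqref{eq:Q} for $F'$, and $P=\B_n(z;\lambda)/n!$. By Theorem~\ref{thm:main}, $(R_n(z;F')-Q)/E$ is negligible. Since
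$$
 2R_n(z;F)=P+R_n(z;F')+\sum_{a\in F}T_z(a)-\sum_{a\in F'\setminus F}T_z(a),
$$
in view of \eqref{eq:gauss} it remains to prove that $|P+Q|\le(1+o(1))(1+A)E$.

Iterating \eqref{eq:diff} for the empty set, we get $P=-\sum_{j\le0}U_j$ if $L>0$, and $P=\sum_{j>0}U_j$ if $L<0$. By \eqref{eq:xi}, the number $\xi(z)$ for $F'$ lies strictly between $0$ and $\Re z$. So $P$ and $Q$ involve disjoint sets of indices $j$, and for all of these $w_j=L(z-j)$ has positive real part. With $d_j=|w_j|-\Re w_j$ we obtain
$$
 |P+Q|\le\sum_{\Re w_j>0}|U_j|=\frac{e^{|w_0|}}{|L|^n}\sum_{\Re w_j>0}|L|\,p_n(|w_j|)\,e^{d_j-d_0}.
$$
Here $e^{|w_0|}|L|^{-n}\sim E$, $|w_0|\sim n$ and $\Im w_j=\Im w_0=O(\sqrt n)$.

At most $1+n/|L|$ terms have $|w_j|\le n-n^{4/5}$. For these, $d_j=O(\sqrt n)$ and $p_n(|w_j|)\le\exp(-n^{3/5}/3)$, so they are negligible. For the other terms,
$$
 d_j=\frac{(\Im w_0)^2}{|w_j|+\Re w_j}\le d_0+o(1),
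$$
and consecutive values of $|w_j|$ differ by $(1+o(1))|L|$. The function $p_n$ is unimodal, with integral $1$ and maximum at most $\gamma_n$. These terms therefore add up to at most $(1+o(1))(1+A)$, which completes the proof of \eqref{eq:sharp}.

For the converse, \eqref{eq:lower1} with $\mu$ fixed gives $\alpha\ge2$. Next take $\mu\sim n^{3/4}$ and $z=-(n-1)/\mu$ in \eqref{eq:lower2}. As $|z+1|=|z|-1$, we get $(\alpha+\beta\gamma_n\mu)(1+e^{-\mu})\ge\mu\,p_n(n-1)$, whence $\beta\ge1$.
\end{proof}

\begin{remark}
The converse shows that no constant independent of $\mu$ is possible in \eqref{eq:NRV} on the whole plane. We have not determined whether one may take $\varepsilon_n=0$ in \eqref{eq:sharp}, nor the exact best factor when $\mu/\sqrt n$ tends to a finite positive limit.
\end{remark}

\section{Range of validity and optimal truncation}\label{sec:range}

In this section $\lambda$ is fixed. We first find the largest discs on which \eqref{eq:FS} is an asymptotic expansion.

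\begin{corollary}\label{cor:range}
Let $r_n\ge0$. The estimate
$$
 R_n(z;F)=O\bigl(|T_z(a_+)|+|T_z(a_-)|\bigr),\qquad |z|\le r_n,\quad n\to\infty,
$$
holds for every fixed block $F$ if and only if $r_n=o(n)$.
\end{corollary}

\begin{proof}
Suppose $r_n=o(n)$, and apply \eqref{eq:explicit} with a fixed $\mu>\max|a_\pm|$. All the exponential factors are $e^{o(n)}$. Every pole outside $F\cup\{a_+,a_-\}$ has modulus greater than $\min|a_\pm|$. Hence $R_n(z;F)+T_z(a_+)+T_z(a_-)$ is exponentially smaller than $|T_z(a_+)|+|T_z(a_-)|$.

Conversely, let $\epsilon>0$ be such that $r_n\ge\epsilon n+1$ for infinitely many $n$. At $z=\epsilon n$ the right side of \eqref{eq:diff} is at least $\epsilon^{n-1}$. The estimate would make the left side $O\bigl((|\lambda|^{\epsilon}\min|a_\pm|)^{-n}\bigr)$, which is impossible for a large block.
\end{proof}

At a fixed nonreal point, one half of \eqref{eq:FS} diverges, and we may stop at its least term. We take $\Im z<0$, the other case following by conjugation.

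\begin{corollary}\label{cor:optimal}
Fix $z=x-iy$ with $y>0$ and $x\in\R\setminus\Z$. Let $F$ be the block with $l=m=n/(2\pi y)+O(1)$. As $n\to\infty$, we have $\xi(z)\to x$ and
$$
 R_n(z;F)=Q_n(z)-\frac{1+O(1/n)}{1-e^{2\pi ix}}\,T_z(a_+),\qquad
 |T_z(a_+)|\sim|\lambda|^{-x}\Bigl(\frac{ey}n\Bigr)^n.
$$
\end{corollary}

\begin{proof}
Since $a_\pm=\pm in/y+O(1)$, we obtain the statements about $\xi(z)$ and $|T_z(a_+)|$, as well as $T_z(a_-)/T_z(a_+)=O(e^{-2n})$. By \eqref{eq:key1}, $M_-(z)=O(\sqrt n)$. The line $w=z-u/a_+$, $u\in\R$, is nearly vertical and passes through $x+O(1/n)$ at $u=n$. It thus stays away from $\Z$, and the derivatives of $1/(1-e^{2\pi iw})$ are bounded on it. As $p_n$ has mean and variance $n$, Taylor's formula at $u=n$ gives $M_+(z)=1/(1-e^{2\pi ix})+O(1/n)$. Now use \eqref{eq:exact}.
\end{proof}

For $0<x<1$ we have $Q_n(z)=0$ for large $n$, so the divergent series attains an accuracy of exact order $(ey/n)^n$, beyond any of the geometric rates in \eqref{eq:NRV}.

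\section{The Lerch transcendent}\label{sec:lerch}

Let $\lambda\notin\{0\}\cup(1,\infty)$ and $z\notin(-\infty,0]$. Let $\Phi(\lambda,s,z)$ be the principal branch of the continuation of $\sum_{j\ge0}\lambda^j(z+j)^{-s}$, which for $\lambda=1$ is the Hurwitz zeta function. Put $\nu=1-s$ and assume $\Re\nu\ge2$. With principal powers,
$$
 \Phi(\lambda,s,z)=z^{\nu-1}+\lambda\Phi(\lambda,s,z+1),\qquad
 \frac{\Phi(\lambda,s,x)}{\Gamma(\nu)}=\sum_{a\in S}\frac{e^{ax}}{a^\nu}\quad(0<x<1).
$$
The second formula is Hurwitz's for $\lambda=1$, and otherwise is that of Lipschitz, continued analytically from $|\lambda|<1$; see \cite[Sections~1.10, 1.11]{Bate}. These two properties are all that the proof of Proposition~\ref{prop:exact} uses. Hence \eqref{eq:exact} holds with $\nu$ in place of $n$ and $-\Phi/\Gamma(\nu)$ in place of $\B_n/n!$. For real $\nu\ge2$, so does the sharp inequality \eqref{eq:main}.

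For complex $\nu$ the function $p_\nu$ oscillates, and we move the path so that it passes through $u=\nu$. Let $\phi=\arg\nu$, and let $\mathcal C$ be the curve
$$
 u=|\nu|\,re^{i\vartheta},\qquad \vartheta=\frac{2\phi}{1+r},\qquad 0<r<\infty.
$$
Let $\Delta$ be the open region between $\mathcal C$ and the positive axis, and put
$$
 Q_\nu^*(z)=Q_\nu(z)-(\sgn\phi)(V_+-V_-),\qquad
 V_\pm=\sum_{\substack{j\in\Z\\ a_\pm(z-j)\in\Delta}}\frac{\lambda^{-j}(z-j)^{\nu-1}}{\Gamma(\nu)},
$$
where in $V_\pm$ we take $\arg(z-j)=\arg(a_\pm(z-j))-\arg a_\pm$. These sums are finite, as $\Delta$ lies in a horizontal strip.

\begin{theorem}\label{thm:lerch}
There is an absolute constant $C$ such that, for all $\lambda$ and $z$ as above, every block $F$ and all $s=1-\nu$ with $\Re s\le-1$,
$$
 \left|\frac{\Phi(\lambda,s,z)}{\Gamma(\nu)}-\sum_{a\in F}\frac{e^{az}}{a^\nu}+Q^*_\nu(z)\right|
 \le C\sum_{a=a_+,a_-}\Bigl(1+\frac{|a|}{\sqrt{|\nu|}}\Bigr)\Bigl|\frac{e^{az}}{a^\nu}\Bigr|.
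$$
If some $a_\pm(z-j)$ lies on $\mathcal C\cup[0,\infty)$, then $Q_\nu^*(z)$ is to be read as any of its limiting values from points where this does not happen.
\end{theorem}

\begin{proof}
By continuity we may exclude the exceptional points. Let $a=a_\pm$ and $K(u)=1/(1-e^{\pm2\pi i(z-u/a)})$. The poles of $K$ are $u_j=a(z-j)$, with residue $\pm a/(2\pi i)$, and $aT_z(a)p_\nu(u_j)$ is the $j$th term of~$V_\pm$. Moving the path in \eqref{eq:exact} to $\mathcal C$ therefore changes $Q_\nu$ into~$Q_\nu^*$. With $N=|\nu|$, it remains to prove
\begin{equation}\label{eq:curve}
 \int_{\mathcal C}p_\nu(u)K(u)\,du=O\bigl(1+|a|/\sqrt N\bigr).
\end{equation}
By conjugation assume $\phi\ge0$. All constants below are absolute, and $\kappa_j>0$.

We first estimate $p_\nu$. By Stirling's formula,
$$
 p_\nu(u)=O\bigl(\sqrt N\,|u|^{-1}e^{-H(u)}\bigr),\qquad H(u)=\Re\bigl(u-\nu-\nu(\log u-\log\nu)\bigr).
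$$
On $\mathcal C$, the function $H$ vanishes at $r=1$, and
$$
 \frac1N\frac{dH}{dr}=(\cos\vartheta-\cos\phi)+\Bigl(1-\frac1r\Bigr)\cos\phi+\Bigl|\frac{d\vartheta}{dr}\Bigr|(r\sin\vartheta-\sin\phi).
$$
All three terms are nonnegative for $r\ge1$ and nonpositive for $r\le1$. For the third, this is because $(\sin x)/x$ decreases on $(0,\pi)$ and $r\vartheta=2r\phi/(1+r)$. Further, $|\cos\vartheta-\cos\phi|\ge\kappa_1\phi^2|r-1|/(r+1)$, $\phi^2+\cos\phi\ge1$ and $N\cos\phi\ge2$. Thus
$$
 \Bigl|\frac{dH}{dr}\Bigr|\ge\kappa_2N\frac{|r-1|}{r+1}+\frac{2|r-1|}{r(r+1)}.
$$
Integrating from $r=1$, we get $H\ge\kappa_3X-2\log r-O(1)$, where $X=\sqrt N\,|r-1|$.

Let $W$ be the union of the rotated curves $e^{-it}\mathcal C$ for $0\le t\le\delta/\sqrt N$, with $\delta=\min\{1,\kappa_3/6\}$. On $W$,
$$
 |\partial H/\partial t|\le|u-\nu|\le\sqrt N\,(3X+1).
$$
Hence $H\ge\frac12\kappa_3X-2\log r-O(1)$ on $W$, and so
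\begin{equation}\label{eq:pnu}
 p_\nu(u)=O\bigl(N^{-3/2}|u|\,e^{-\kappa_4|u-\nu|/\sqrt N}\bigr),\qquad u\in W.
\end{equation}
In particular $p_\nu(u)=O\bigl(N^{-1/2}e^{-\kappa_5|u-\nu|/\sqrt N}\bigr)$ there.

For almost every $t$ we may move the path in \eqref{eq:curve} to $e^{-it}\mathcal C$, closing it by large arcs which stay away from the poles. The $u_j$ form a progression of step $|a|$, so the residues contribute at most
$$
 |a|\sum_{u_j\in W}|p_\nu(u_j)|=O\Bigl(\frac{|a|}{\sqrt N}\Bigl(1+\frac{\sqrt N}{|a|}\Bigr)\Bigr),
$$
which is admissible. Now average the new integrals over $t$. We have $|du|=O(N\,dr)$, and the element of area is $dA=N|u|\,dr\,dt$. By \eqref{eq:pnu}, the average is
$$
 O\left(\frac1N\iint_{\C}e^{-\kappa_4|u-\nu|/\sqrt N}|K(u)|\,dA\right).
$$
By \eqref{eq:kernel}, the mean of $|K|$ over any square of side $\sqrt N$ is $O(1+|a|/\sqrt N)$. Summing over a grid of such squares proves \eqref{eq:curve}.
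\end{proof}

\begin{remark}
A formula with two sums of this kind is familiar from the approximate functional equations for the Lerch zeta function \cite{GLS,Miy}, where $|\lambda|=1$, $0<z\le1$ and $s$ lies in the critical strip. In Theorem~\ref{thm:lerch}, $\lambda$ and $z$ are complex and unbounded, and $s$ ranges over a half-plane.
\end{remark}

\section{The Apostol-Euler polynomials}\label{sec:euler}

For $\lambda\ne0,-1$, the polynomials $\E_n(z;\lambda)$ have the exponential generating function $2e^{zt}/(\lambda e^t+1)$. By \cite[Lemma~2]{NRV},
$$
 \frac{\E_n(z;\lambda)}{2\cdot n!}=-\frac{\B_{n+1}(z;-\lambda)}{(n+1)!}.
$$
Consequently the estimates of Theorems~\ref{thm:main} and~\ref{thm:global}, as well as Corollaries~\ref{cor:range} and~\ref{cor:optimal}, apply to them for $n\ge1$, with $(n,\lambda)$ replaced by $(n+1,-\lambda)$. For instance, the Euler polynomials $E_n(z)=\E_n(z;1)$ satisfy
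$$
 \Biggl|\frac{\pi^{n+1}E_n(z)}{4\cdot n!}-\sum_{\substack{0<k<m\\ k\text{ odd}}}\frac{\sin(\pi kz-\pi n/2)}{k^{n+1}}\Biggr|
 \le\Bigl(1+\frac{\pi m\gamma_{n+1}}2\Bigr)\frac{\cosh(\pi m\Im z)}{m^{n+1}}
$$
on the whole strip $0\le\Re z\le1$, for all $n\ge1$ and all odd $m\ge3$.

\begin{thebibliography}{99}

\bibitem{Ap}
T. M. Apostol,
On the Lerch zeta function,
\textit{Pacific J. Math.} \textbf{1} (1951), 161--167.

\bibitem{BSV}
J. F. Barbero G., J. Salas and E. J. S. Villase\~nor,
On the asymptotics of the rescaled Appell polynomials,
arXiv:1903.08540.

\bibitem{BG}
R. P. Boyer and W. M. Y. Goh,
Appell polynomials and their zero attractors,
arXiv:0809.1266.

\bibitem{CCC}
C. B. Corcino, W. D. Casta\~neda and R. B. Corcino,
Asymptotic approximations of Apostol-Frobenius-Euler polynomials of order $\alpha$ in terms of hyperbolic functions,
\textit{Demonstr. Math.} (2024), doi:10.1515/dema-2023-0106.

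\bibitem{Dil}
K. Dilcher,
Asymptotic behaviour of Bernoulli, Euler, and generalized Bernoulli polynomials,
\textit{J. Approx. Theory} \textbf{49} (1987), 321--330.

\bibitem{Bate}
A. Erd\'elyi, W. Magnus, F. Oberhettinger and F. Tricomi,
\textit{Higher Transcendental Functions}, Volume I,
McGraw-Hill, New York, 1953.

\bibitem{GLS}
R. Garunk\v{s}tis, A. Laurin\v{c}ikas and J. Steuding,
An approximate functional equation for the Lerch zeta function,
\textit{Math. Notes} \textbf{74} (2003), 469--476.

\bibitem{LL}
J. C. Lagarias and W.-C. W. Li,
The Lerch zeta function II. Analytic continuation,
\textit{Forum Math.} \textbf{24} (2012), 49--84.

\bibitem{LT}
J. L. L\'opez and N. M. Temme,
Uniform approximations of Bernoulli and Euler polynomials in terms of hyperbolic functions,
\textit{Stud. Appl. Math.} \textbf{103} (1999), 241--258.

\bibitem{Luo}
Q.-M. Luo,
Fourier expansions and integral representations for the Apostol-Bernoulli and Apostol-Euler polynomials,
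\textit{Math. Comp.} \textbf{78} (2009), 2193--2208.

\bibitem{Miy}
T. Miyagawa,
Approximate functional equations for the Hurwitz and Lerch zeta-functions,
arXiv:1704.01850.

\bibitem{NRV}
L. M. Navas, F. J. Ruiz and J. L. Varona,
Asymptotic estimates for Apostol-Bernoulli and Apostol-Euler polynomials,
\textit{Math. Comp.} \textbf{81} (2012), 1707--1722.

\bibitem{NRV2}
L. M. Navas, F. J. Ruiz and J. L. Varona,
Asymptotic behavior of the Lerch transcendent function,
\textit{J. Approx. Theory} \textbf{170} (2013), 21--31.

\end{thebibliography}
\end{document}
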